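\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\renewcommand{\theenumi}{\alph{enumi}}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fg}{\mathfrak g}
\newcommand{\sT}{\mathsf T}
\newcommand{\sS}{\mathsf S}
\newcommand{\sW}{\mathsf W}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
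\newcommand{\End}{\mathrm{End}}
\newcommand{\eps}{\epsilon}
\allowdisplaybreaks

\begin{document}

\title[Bialgebra theories of post-Lie algebras]{A classification of the bialgebra theories of post-Lie algebras via Manin triples and invariance conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all bialgebra theories of post-Lie algebras that come from Manin triples with a symmetric or antisymmetric bilinear form subject to trilinear invariance identities. Lu, Bai and Guo found one such theory, in finite dimensions. We first extend their equivalence of Manin triples, matched pairs and bialgebras to every system of invariance identities, every dimension and every binary quadratic operad. We then prove that a system allows every post-Lie algebra to occur in a Manin triple if and only if it follows from one of four explicit systems. As a consequence, none of these theories can be expressed by the post-Lie operations alone, and exactly one of them needs the least number of operations. We also show that representations of post-Lie algebras do not have duals in general.
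\end{abstract}

\subjclass[2020]{17B62, 17D25, 17B38, 17A30, 18M70}
\keywords{Post-Lie algebra, Manin triple, bialgebra, invariant bilinear form, dual representation, Rota-Baxter operator}

\maketitle
\tableofcontents

\section{Introduction}

This paper constructs a bialgebra theory from each invariance condition on a Manin triple, and classifies the conditions whose theory applies to all post-Lie algebras.

\subsection{Manin triples and invariance conditions}
A Lie bialgebra structure on $A$ amounts to a Lie algebra structure on $A\oplus A^*$ for which both summands are subalgebras and the natural symmetric form is invariant \cite{Dr}. Changing the algebra or the meaning of invariance produces other bialgebras. Symplectic forms on Lie algebras lead to pre-Lie bialgebras \cite{Bai}, and symmetric $2$-cocycles on pre-Lie algebras lead to L-dendriform bialgebras \cite{NB}. Recently, Liu, Bai and Guo \cite{LiuBG} gave a common treatment of the Manin triples of finite-dimensional Lie algebras with an arbitrary nondegenerate form.

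An invariance condition is useful only if enough algebras occur in its Manin triples. For instance, $\mathfrak{sl}_2$ is not a Lagrangian subalgebra of any symplectic Lie algebra, because it has no compatible pre-Lie structure. We call a condition \emph{complete} if every algebra of the given type occurs. A good notion of dual representation, as for the proper algebras of Kupershmidt \cite{Ku}, supplies a complete condition.

\subsection{The case of post-Lie algebras}
For post-Lie algebras $(A,\circ,[-,-])$, introduced by Vallette \cite{Va}, no such notion is available. Lu, Bai and Guo \cite{LBG} drew instead on Hessian geometry and considered symmetric forms with
\begin{equation}\label{eq:I0}
\begin{aligned}
\B([u,v],w)&=\B(u,[v,w]),\\
\B(u\circ v,w)-\B(u,v\circ w)&=\B(v\circ u,w)-\B(v,u\circ w).
\end{aligned}\tag{$I_0$}
\end{equation}
Their main theorem \cite[Theorem 4.10]{LBG} identifies the finite-dimensional Manin triples for $I_0$ with certain matched pairs and with pp-post-Lie bialgebras. The underlying pp-post-Lie algebra has one more product than a post-Lie algebra. Three questions arise.
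\begin{enumerate}
\item Does the theorem hold for other invariance conditions and in infinite dimensions?
\item Which invariance conditions are complete? Does one of them avoid the additional product?
\item Do dual representations of post-Lie algebras exist?
\end{enumerate}

\subsection{The bialgebra theories of post-Lie algebras}
We answer all three questions for symmetric and antisymmetric forms.

\subsubsection{A bialgebra for each invariance condition}
To each system $I$ of trilinear invariance identities we attach, by an explicit rule, a notion of $I$-bialgebra. Theorem~\ref{thm:equiv} gives the equivalences
\[
\text{$I$-Manin triples}\ \longleftrightarrow\ \text{matched pairs}\ \longleftrightarrow\ \text{$I$-bialgebras}
\]
in any dimension and over any binary quadratic operad. This step is largely formal and rests on known ideas. Defining a bialgebra through its double goes back to Drinfeld and was used for other varieties by Zhelyabin \cite{Zh}. Permuting the arguments of $\B(u\circ v,w)$ is the idea behind cyclic operads \cite{GK}, whose relation with doubles is studied in \cite[Section 9]{Wa}. The Lie case with no invariance imposed is treated in \cite{LiuBG}.

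\subsubsection{The four maximal conditions}
Put $\{u,v\}=u\circ v-v\circ u+[u,v]$ and $u*v=u\circ v+[u,v]$. Consider the conditions
\begin{align}
&\B\text{ symmetric},&&\B(u\circ v,w)=-\B(v,u\circ w),\quad \B([u,v],w)=\B(u,[v,w]);\tag{$I_1$}\\
&\B\text{ symmetric},&&\B(\{u,v\},w)=\B(u,\{v,w\});\tag{$I_2$}\\
&\B\text{ antisymmetric},&&\B(u\circ v,w)=-\B(v,u\circ w);\tag{$I_3$}\\
&\B\text{ antisymmetric},&&\B(u*v,w)=-\B(v,u*w).\tag{$I_4$}
\end{align}
Our main result, Theorem~\ref{thm:class}, states that \emph{an invariance condition for post-Lie algebras is complete if and only if it follows from one of $I_1,I_2,I_3,I_4$}. The Manin triple is not assumed to depend on the algebra in any natural way. The proof tests a condition against a family of post-Lie structures on the Lie algebra $E_8$.

Thus an additional product cannot be avoided. The unique most economical theory belongs to $I_1$, the left-invariance of \cite[Remark 2.16]{LBG}, and $I_0$ is the strongest complete condition extending the Hessian condition for pre-Lie algebras (Corollary~\ref{cor:opt}). We do not classify the conditions on forms that are neither symmetric nor antisymmetric. We do show that they behave differently: for such a form the additional product can be avoided (Proposition~\ref{pro:honest}).

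\subsubsection{Dual representations}
The third question is left open in \cite[Remark 3.13]{LBG}. The answer is negative, even if the dual is not required to be given by a formula (Theorem~\ref{thm:nodual}).

\subsection{Outline of the paper}
In Section~\ref{s:general}, we define $I$-Manin triples and $I$-bialgebras (Definitions~\ref{d:manin} and~\ref{d:bialg}) and prove their equivalence (Theorem~\ref{thm:equiv}).

In Section~\ref{s:post}, we show that dual representations of post-Lie algebras do not exist (Theorem~\ref{thm:nodual}). We then list the invariance conditions and translate them into equations for a representation on the dual space (Proposition~\ref{pro:eqs}).

In Section~\ref{s:class}, we study these equations on the test algebras (Propositions~\ref{pro:lie} and~\ref{pro:tri}), prove the classification (Theorem~\ref{thm:class}) and draw its consequences.

\smallskip
\noindent{\bf Notations.} The ground field $\F$ has characteristic $0$. Vector spaces may have infinite dimension, and $A^*$ is the full dual of $A$. Fix $\eps=\pm1$. A form is {\bf $\eps$-symmetric} if $\B(u,v)=\eps\B(v,u)$. The space $A\oplus A^*$ carries the nondegenerate $\eps$-symmetric form
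\[
\B_\eps(x+\xi,y+\eta)=\langle x,\eta\rangle+\eps\langle y,\xi\rangle,\quad x,y\in A,\ \xi,\eta\in A^*.
\]
We write $\tau$ for both the transposition $(12)$ and the flip of tensors, and $L_\circ(x)y=x\circ y=R_\circ(y)x$. For a linear map $\rho:A\to\End(V)$, we set $\langle v,\rho^*(x)\xi\rangle=-\langle\rho(x)v,\xi\rangle$.

\section{Manin triples and bialgebras for an arbitrary invariance condition}\label{s:general}

We encode an invariance condition by a module over the symmetric group $S_3$. The corresponding quotient module indexes the operations of a bialgebra, whose axioms are read off from the identities of the operad.

\subsection{Invariance conditions and Manin triples}
Let $\cP$ be a binary quadratic operad. It is given by a finite-dimensional $S_2$-module $E$ of operations, where $(\tau m)(u,v)=m(v,u)$, and by identities $\mathsf r=0$ of the form
\begin{equation}\label{eq:r}
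\mathsf r=\sum_j m_j\big(n_j(u_{a_j},u_{b_j}),u_{c_j}\big),\quad m_j,n_j\in E,\quad \{a_j,b_j,c_j\}=\{1,2,3\}.
\end{equation}
Let $\theta=(123)$ and $M=\F[S_3]\otimes_{\F[S_2]}E=E\oplus\theta E\oplus\theta^2E$. For a $\cP$-algebra with an $\eps$-symmetric form $\B$, there is a unique family of trilinear forms $\Phi_m$, linear in $m\in M$, such that
\begin{align}
\Phi_m(u_1,u_2,u_3)&=\B(m(u_1,u_2),u_3),&& m\in E,\label{eq:Phi}\\
\Phi_{\sigma m}(u_1,u_2,u_3)&=\Phi_m(u_{\sigma(1)},u_{\sigma(2)},u_{\sigma(3)}),&& m\in M,\ \sigma\in S_3.\label{eq:equiv}
\end{align}
Every trilinear identity formed from $\B$ and the operations reads $\Phi_m=0$ for some $m\in M$.

\begin{defi}\label{d:manin}
An {\bf invariance condition} is an $S_3$-submodule $I\subseteq M$. The form $\B$ is {\bf $I$-invariant} if $\Phi_m=0$ for all $m\in I$. An {\bf $I$-Manin triple} on $A\oplus A^*$ is a $\cP$-algebra structure on this space such that
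\begin{enumerate}
\item $A$ and $A^*$ are subalgebras;
\item $\B_\eps$ is $I$-invariant;
\item all left and right multiplications have adjoints with respect to $\B_\eps$.
\end{enumerate}
\end{defi}

The last requirement is automatic in finite dimensions. Fix $I$ and put $N=M/I$.

\begin{defi}
A {\bf system of products} on $A$ is a family of bilinear operations $m(x,y)$, linear in $m\in N$, with $(\tau m)(x,y)=m(y,x)$. We write $R_m(y)x=m(x,y)$. A {\bf system of coproducts} on $A$ is a family of linear maps $\delta_m:A\to A\otimes A$, linear in $m\in N$, with $\delta_{\tau m}=\tau\delta_m$. Its {\bf dual} is the system of products on $A^*$ given by $\langle x,m(\xi,\eta)\rangle=\langle\delta_m(x),\xi\otimes\eta\rangle$.
\end{defi}

An element of $M$, and in particular of $E$, acts through its class in $N$. Systems of products and coproducts on $A$ together define a system of products on $A\oplus A^*$, called their {\bf double}. It restricts to the given system on $A$ and to the dual system on $A^*$, and
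\begin{equation}\label{eq:mixed}
m(x,\xi)=\eps(\xi\otimes\id)\delta_{\theta^2m}(x)+\eps\,\xi R_{\theta m}(x),\qquad m(\xi,x)=(\tau m)(x,\xi).
\end{equation}
Here $\xi R_{\theta m}(x)\in A^*$ is a composite of linear maps.

For infinite-dimensional Lie bialgebras, continuity of the bracket is usually built into the definition of a Manin triple \cite{EK}. The next lemma makes such an assumption unnecessary.

\begin{lem}\label{lem:finite}
Let $b$ be a bilinear form on $A^*$. Suppose that for each $\xi\in A^*$, both $b(\xi,-)$ and $b(-,\xi)$ are evaluations at elements of $A$. Then $b$ is given by an element of $A\otimes A$.
\end{lem}

\begin{proof}
Choose a basis $(e_i)$ of $A$ with coordinate functionals $e_i^*$, and put $b_{ij}=b(e_i^*,e_j^*)$. Each row and each column of this matrix has finite support, and $b(\xi,e_j^*)=\sum_i b_{ij}\xi(e_i)$.

Suppose that infinitely many entries are nonzero. We can then choose pairs $(i_n,j_n)$, $n\ge1$, inductively so that $b_{i_nj_{n'}}\neq0$ exactly when $n=n'$, since each step excludes only finitely many rows and columns. Let $\xi$ be $1$ on the $e_{i_n}$ and $0$ on the other basis vectors. Then $b(\xi,e_{j_n}^*)\ne0$ for all $n$, so $b(\xi,-)$ is not an evaluation. Hence the matrix has finite support, and $b$ is given by $\sum b_{ij}e_i\otimes e_j$.
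\end{proof}

\begin{pro}\label{pro:double}
\begin{enumerate}
\item In the double of systems of products and coproducts, the forms $\Phi_m(u,v,w)=\B_\eps(m(u,v),w)$, $m\in N$, satisfy Eq.~\eqref{eq:equiv}.
\item In an $I$-Manin triple, there is a unique system of products on $A\oplus A^*$ with $\Phi_m(u,v,w)=\B_\eps(m(u,v),w)$ for all $m$. It is the double of uniquely determined systems of products and coproducts on $A$.
\end{enumerate}
\end{pro}

\begin{proof}
(a). Prescribe $\Phi_m(x,y,\xi)=\langle m(x,y),\xi\rangle$ and $\Phi_m(\xi,\eta,x)=\eps\langle x,m(\xi,\eta)\rangle$, and let $\Phi_m$ vanish on $A^3$ and $(A^*)^3$. This is compatible with $\tau$, which generates the stabilizer of the third position. So it extends uniquely to a family satisfying Eq.~\eqref{eq:equiv}. For this family,
\begin{equation}\label{eq:rot}
\Phi_m(x,\xi,y)=\Phi_{\theta m}(y,x,\xi),\qquad \Phi_m(x,\xi,\eta)=\Phi_{\theta^2m}(\xi,\eta,x).
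\end{equation}
These equalities say that $\Phi_m(x,\xi,-)$ is represented by the element $m(x,\xi)$ of Eq.~\eqref{eq:mixed}.

(b). The operations exist by the assumption on adjoints, and they depend only on the class of $m$ in $N$ by $I$-invariance. Since $A$ and $A^*$ are isotropic subalgebras, each $\Phi_m$ vanishes on $A^3$ and on $(A^*)^3$. Each summand is its own orthogonal complement, so it is closed under all the operations. For $x\in A$, we have
\[
\eps\langle x,m(\xi,\eta)\rangle=\Phi_m(\xi,\eta,x)=\B_\eps\big((\theta m)(x,\xi),\eta\big)=\B_\eps\big((\theta^2m)(\eta,x),\xi\big).
\]
By Lemma~\ref{lem:finite}, this form in $\xi,\eta$ is given by a tensor, which we call $\eps\delta_m(x)$. Finally Eq.~\eqref{eq:rot} gives Eq.~\eqref{eq:mixed}.
\end{proof}

\subsection{$I$-bialgebras}
To each identity \eqref{eq:r} attach the formal sum
\[
\widehat{\mathsf r}=\sum_j\Big((\theta^2m_j)(u_{c_j},u_4)\ \Big|\ n_j(u_{a_j},u_{b_j})\Big),
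\]
in which we allow the rewritings $(p\mid q)=\eps(q\mid p)$ and $m(u,v)=(\tau m)(v,u)$. Substitute for $u_1,\dots,u_4$, in any order, either the letters $x,y,z,\xi$ or the letters $x,y,\xi,\eta$. Up to sign and a permutation of the Latin letters, each summand can be rewritten as one of the following left-hand sides. We give it the value on the right, which lies in $A$ or in $A\otimes A$.
\begin{align}
\big(m(x,y)\mid n(z,\xi)\big)&\longmapsto\eps(\theta n)\big(m(x,y),z\big),\label{eq:rule1}\\
\big(m(x,y)\mid n(\xi,\eta)\big)&\longmapsto\delta_n\big(m(x,y)\big),\label{eq:rule2}\\
\big(m(x,\xi)\mid n(y,\eta)\big)&\longmapsto\big(\id\otimes R_{\theta n}(y)\big)\delta_{\theta^2m}(x)+\eps\big(R_{\theta m}(x)\otimes\id\big)\tau\delta_{\theta^2n}(y).\label{eq:rule3}
\end{align}

\begin{defi}\label{d:bialg}
An {\bf $I$-algebra} is a system of products for which all values of the sums $\widehat{\mathsf r}$ under Eq.~\eqref{eq:rule1} vanish. An {\bf $I$-coalgebra} is a system of coproducts whose dual is an $I$-algebra. An {\bf $I$-bialgebra} consists of an $I$-algebra and an $I$-coalgebra on one space, for which all values of the sums $\widehat{\mathsf r}$ under Eqs.~\eqref{eq:rule2}--\eqref{eq:rule3} vanish.
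\end{defi}

\begin{ex}
For Lie algebras with the usual invariance, $N=E$ and $\theta$ acts trivially. The Jacobi identity gives $([x,y]\mid[\xi,\eta])+([y,\xi]\mid[x,\eta])-([x,\xi]\mid[y,\eta])$. The value of this sum vanishes exactly when $\delta$ is a $1$-cocycle, so $I$-bialgebras are Lie bialgebras.
\end{ex}

\begin{thm}\label{thm:equiv}
Let $I$ be any invariance condition for $\cP$. Let $A$ be a vector space of any dimension, and let systems of products be given on $A$ and on $A^*$. The following statements are equivalent.
\begin{enumerate}
\item There is an $I$-Manin triple on $A\oplus A^*$ inducing the two systems.
\item The system on $A^*$ is dual to a system of coproducts on $A$, and the mutual actions in Eq.~\eqref{eq:mixed}, for $m\in E$, form a matched pair of $\cP$-algebras, that is, they make $A\oplus A^*$ a $\cP$-algebra.
\item The system on $A^*$ is dual to a system of coproducts which makes $A$ an $I$-bialgebra.
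\end{enumerate}
This gives a bijection between $I$-Manin triples on $A\oplus A^*$ and $I$-bialgebra structures on $A$.
\end{thm}

\begin{proof}
Proposition~\ref{pro:double}(b) shows that (a) implies (b), and that a Manin triple is determined by the two systems. Conversely, assume (b). By Proposition~\ref{pro:double}(a), the forms of Eqs.~\eqref{eq:Phi}--\eqref{eq:equiv} are represented by the operations of the double. So they vanish for $m\in I$, and adjoints exist. This gives (a).

To compare (b) and (c), work in the double and read $(p\mid q)$ as $\B_\eps(p,q)$. Eq.~\eqref{eq:equiv} gives
\[
\B_\eps\big(\mathsf r(u_1,u_2,u_3),u_4\big)=\widehat{\mathsf r}(u_1,u_2,u_3,u_4).
\]
Hence (b) holds if and only if each $\widehat{\mathsf r}$ vanishes on arguments taken from $A\cup A^*$. This is automatic when all four lie in the same summand. Next, Eq.~\eqref{eq:equiv} gives
\[
\B_\eps\big(m(u,v),n(w,w')\big)=\eps\B_\eps\big((\theta n)(m(u,v),w),w'\big).
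\]
So $\widehat{\mathsf r}$ vanishes on three arguments from $A$ and one from $A^*$, for all $\mathsf r$, exactly when $A$ is an $I$-algebra. The same holds with $A$ and $A^*$ exchanged. Finally, $\B_\eps(m(x,y),n(\xi,\eta))$ is the pairing of the right-hand side of Eq.~\eqref{eq:rule2} with $\xi\otimes\eta$. By Eq.~\eqref{eq:mixed},
\[
\B_\eps\big(m(x,\xi),n(y,\eta)\big)=\big(\xi\otimes\eta R_{\theta n}(y)\big)\delta_{\theta^2m}(x)+\eps\big(\eta\otimes\xi R_{\theta m}(x)\big)\delta_{\theta^2n}(y),
\]
which is the pairing of the right-hand side of Eq.~\eqref{eq:rule3} with $\xi\otimes\eta$. So the remaining substitutions give the compatibility conditions.
\end{proof}

\begin{rmk}
The case $I=0$ also covers forms without symmetry. In finite dimensions, a nondegenerate form with two complementary isotropic subspaces can be written as $\langle x,\eta\rangle+\langle\phi(y),\xi\rangle$ with $\phi\in\mathrm{GL}(A)$. When no invariance is imposed, the multiplication and the form are independent. So these Manin triples correspond to pairs consisting of a $0$-bialgebra and an automorphism $\phi$ of the vector space $A$. For Lie algebras, this is the correspondence with self-module Lie bialgebras found in \cite{LiuBG}.
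\end{rmk}

\section{Representations and invariance conditions of post-Lie algebras}\label{s:post}

From now on $\cP$ is the operad of post-Lie algebras. We first settle the question of dual representations. We then describe all invariance conditions and the corresponding $I$-algebras.

\subsection{The nonexistence of dual representations}

\begin{defi}\cite{Va}
A {\bf post-Lie algebra} is a Lie algebra $(A,[-,-])$ with a product $\circ$ such that
\[
x\circ[y,z]=[x\circ y,z]+[y,x\circ z],\qquad \{x,y\}\circ z=x\circ(y\circ z)-y\circ(x\circ z),
\]
where $\{x,y\}=x\circ y-y\circ x+[x,y]$.
\end{defi}

The bracket $\{-,-\}$ defines the {\bf sub-adjacent Lie algebra} $\fg(A)$. The operations $x*y=x\circ y+[x,y]$ and $-[x,y]$ define another post-Lie algebra $A^{\op}$, and $(A^{\op})^{\op}=A$; see \cite{ML}.

A {\bf representation} $(V;l,r,\rho)$ of $A$ \cite{TBGS} consists of a representation $\rho$ of $(A,[-,-])$, a representation $l$ of $\fg(A)$ and a linear map $r:A\to\End(V)$ such that
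\begin{equation}\label{eq:rep}
\begin{gathered}
\rho(x\circ y)=[l(x),\rho(y)],\qquad r([x,y])=\rho(x)r(y)-\rho(y)r(x),\\
r(x\circ y)=l(x)r(y)-r(y)(l-r+\rho)(x).
\end{gathered}
\end{equation}
Equivalently, $x\circ v=l(x)v$, $v\circ x=r(x)v$ and $[x,v]=\rho(x)v$ define a semi-direct product post-Lie algebra on $A\oplus V$.

One can always put representations on $V^*$ by discarding information; $(V^*;l^*,0,\rho^*)$ is an example. A true dual should at least reverse the lattice of subrepresentations. Even this is impossible.

\begin{thm}\label{thm:nodual}
Let $A=\mathfrak{sl}_2(\F)$ with $\circ=0$. There is a $4$-dimensional representation $V$ of $A$ such that no representation on $V^*$ has as its subrepresentations exactly the annihilators of those of $V$. Moreover, the category of finite-dimensional representations of $A$ has no contravariant self-equivalence preserving dimensions.
\end{thm}

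\begin{proof}
Fix $0\neq h\in A$. On $V=A\oplus\F v$ put $l=0$, $\rho=\ad\oplus0$, $r(x)A=0$ and $r(x)v=[x,h]$. The second identity in Eq.~\eqref{eq:rep} is the Jacobi identity, and all terms in the other two vanish. The only proper nonzero subrepresentation of $V$ is $A$, which has codimension one.

For both assertions, it now suffices to exclude a $4$-dimensional representation $(U;l,r,\rho)$ whose only proper nonzero subrepresentation is a line $Y$. The subspace $U'=\rho(A)U$ is stable under $l$, which commutes with $\rho$. It also contains $r(A)U$, by Eq.~\eqref{eq:rep} and $[A,A]=A$. So $U'$ is a subrepresentation. Since $\rho(A)Y=0$, Weyl's theorem gives $Y\cap U'=0$, whence $U'=0$. Thus $\rho=r=0$. By Weyl's theorem for $l$, the line $Y$ has an invariant complement, a contradiction.
\end{proof}

\begin{defi}
A {\bf transposed representation} of a post-Lie algebra $A$ is a triple of linear maps $\lambda,\mu,\nu:A\to\End(A)$ such that $(A^*;\lambda^*,\mu^*,\nu^*)$ is a representation.
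\end{defi}

Explicitly, $\nu$ is a representation of $(A,[-,-])$, $\lambda$ is a representation of $\fg(A)$, and
\begin{align}
\nu(x\circ y)&=[\lambda(x),\nu(y)],\label{eq:t1}\\
\mu([x,y])&=\mu(x)\nu(y)-\mu(y)\nu(x),\label{eq:t2}\\
\mu(x\circ y)&=(\lambda-\mu+\nu)(x)\mu(y)-\mu(y)\lambda(x).\label{eq:t3}
\end{align}

\subsection{The irreducible invariance conditions}
The space $E$ has the basis $u\circ v$, $v\circ u$, $[u,v]$, so $\dim M=9$. For $b,c\in\F$ and a cyclic permutation $(i,j,k)$ of $(1,2,3)$, put
\begin{gather*}
[u,v]_{b,c}=b(u\circ v-v\circ u)+c[u,v],\\
p_i=\B(u_j\circ u_k+u_k\circ u_j,u_i),\qquad q_i=\B([u_j,u_k]_{b,c},u_i),
\end{gather*}
regarded as elements of $M$. Define the following submodules, for nonzero parameter vectors:
\begin{align*}
\sT&=\F(p_1+p_2+p_3),\qquad\qquad \sS_{b,c}=\F(q_1+q_2+q_3),\\
\sW_{a,b,c}&=\mathrm{span}(X_1,X_2,X_3),\qquad X_k=a(p_i-p_j)+q_i+q_j-2q_k.
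\end{align*}
The group $S_3$ permutes the $p_i$, and it permutes the $q_i$ and the $X_i$ with the sign character. Also $X_1+X_2+X_3=0$. Hence $M$ is the sum of one trivial module, two sign modules and three copies of the $2$-dimensional irreducible module. Its irreducible submodules are exactly $\sT$, the $\sS_{b,c}$ and the $\sW_{a,b,c}$, and every $I$ is a sum of these. Together with zero, the vectors $(a,b,c)$ with $\sW_{a,b,c}\subseteq I$ form a linear subspace, and likewise for $\sS_{b,c}$.

Applying a condition $I$ to the opposite algebra gives a condition $I^{\op}$. Directly from the definitions,
\begin{equation}\label{eq:op}
\sT^{\op}=\sT,\qquad \sS_{b,c}^{\op}=\sS_{b,2b-c},\qquad \sW_{a,b,c}^{\op}=\sW_{a,b,2b-c}.
\end{equation}

\begin{lem}\label{lem:dec}
The conditions in the introduction are
\begin{gather*}
I_0=\sW_{1,1,0}\oplus\sW_{0,0,1},\qquad I_1=\sT\oplus I_0,\qquad I_2=\sW_{0,1,1},\\
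I_3=\sS_{1,0}\oplus\sW_{-3,1,0},\qquad I_4=I_3^{\op}=\sS_{1,2}\oplus\sW_{-3,1,2}.
\end{gather*}
\end{lem}

\begin{proof}
The condition $\sW_{0,b,c}$ says $q_1=q_2=q_3$, which for symmetric $\B$ is invariance under $[-,-]_{b,c}$. Put $F_i^\pm=\B(u_i\circ u_j,u_k)\pm\B(u_i\circ u_k,u_j)$. The identity $\B(u\circ v,w)=-\B(v,u\circ w)$ generates the span of the $F_i^+$ when $\eps=1$, and the span of the $F_i^-$ when $\eps=-1$. The second identity of $I_0$ is $F_1^+=F_2^+$. Now
\begin{align*}
&\textstyle\sum p_i=\sum F_i^+,&&X_3=2(F_2^+-F_1^+)&&\text{for }(a,b,c)=(1,1,0),\\
&\textstyle\sum q_i=\sum F_i^-,&&X_3=2(2F_3^--F_1^--F_2^-)&&\text{for }(a,b,c)=(-3,1,0).
\end{align*}
Together with Eq.~\eqref{eq:op}, this proves the lemma.
\end{proof}

For a triple $(\lambda,\mu,\nu)$, put $H=\lambda+\mu$ and $K=b(\lambda-\mu)+c\nu$. The {\bf equations of $I$} are the following identities in $x,y\in A$, taken for all irreducible submodules of $I$:
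\begin{align}
\sT:&&H(x)x&=\eps\,x\circ x,\label{eq:T}\\
\sS_{b,c}:&&K(x)y-K(y)x&=-\eps[x,y]_{b,c},\label{eq:S}\\
\sW_{a,b,c}:&&(aH+K)(x)y-(aH+K)(y)x&=2\eps[x,y]_{b,c},\label{eq:W1}\\
&&(3K-aH)(x)x&=2\eps a\,x\circ x.\label{eq:W2}
\end{align}

\begin{pro}\label{pro:eqs}
\begin{enumerate}
\item Let $D$ be a finite-dimensional post-Lie algebra with a nondegenerate $\eps$-symmetric $I$-invariant form $\B$. Every subalgebra $A$ with $A=A^\perp$ has a transposed representation satisfying the equations of $I$.
\item In any dimension, an $I$-algebra is the same as a post-Lie algebra with a transposed representation satisfying the equations of $I$.
\end{enumerate}
\end{pro}

\begin{proof}
(a). The form identifies the representation $D/A$ of $A$ with $A^*$. This gives a transposed representation such that, for $x,y\in A$ and $u\in D$,
\begin{gather*}
\B(x\circ u,y)=-\eps\B(\lambda(x)y,u),\qquad \B(u\circ x,y)=-\eps\B(\mu(x)y,u),\\
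\B([x,u],y)=-\eps\B(\nu(x)y,u).
\end{gather*}
At $(u_1,u_2,u_3)=(x,y,u)$, the forms $p_1,p_2,p_3$ and $q_1,q_2,q_3$ are therefore the pairings with $u$ of
\[
-\eps H(y)x,\quad-\eps H(x)y,\quad x\circ y+y\circ x\qquad\text{and}\qquad-\eps K(y)x,\quad\eps K(x)y,\quad[x,y]_{b,c}.
\]
This gives Eqs.~\eqref{eq:T} and \eqref{eq:S}. The module $\sW_{a,b,c}$ is spanned by $X_3$ and by $X_2-X_1=a(2p_3-p_1-p_2)+3(q_1-q_2)$. The first gives Eq.~\eqref{eq:W1}. The second is symmetric in $x,y$ and gives Eq.~\eqref{eq:W2}.

(b). Since $\tau\theta E=\theta^2E$, a system of products indexed by $M$ consists of a product $\circ$, an antisymmetric bracket and three further arbitrary products. We name the latter by setting $R_{\theta m}=-\eps\lambda,-\eps\mu,-\eps\nu$ for $m=u\circ v,\ v\circ u,\ [u,v]$ respectively. The double with the zero coproducts is then the semi-direct product for $(A^*;\lambda^*,\mu^*,\nu^*)$. By the computation in (a), the products indexed by $I$ vanish exactly when the equations of $I$ hold. By Theorem~\ref{thm:equiv}, the system is an $I$-algebra exactly when this double is a post-Lie algebra.
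\end{proof}

\begin{ex}\label{ex:four}
Solving Eqs.~\eqref{eq:T}--\eqref{eq:W2} gives the following descriptions of $I$-algebras.
\[
\begin{array}{c|r|l|c}
I&\eps&\text{equations of }I&\dim N\\ \hline
I_0&1&\nu=\ad,\quad\lambda(x)y=x\circ y+\mu(x)y+\mu(y)x&5\\
I_1&1&\nu=\ad,\quad\lambda=L_\circ,\quad\mu(x)y=-\mu(y)x&4\\
I_2&1&(\lambda-\mu+\nu)(x)y=\{x,y\}&7\\
I_3&-1&\lambda=L_\circ,\quad\mu(x)y=\mu(y)x&6\\
I_4&-1&\lambda+\nu=L_*,\quad(\mu-\nu)(x)y=(\mu-\nu)(y)x&6
\end{array}
\]
Put $x\lhd y=-\mu(y)x$ and $x\rhd y=x\circ y-x\lhd y$. The first row becomes $(\lambda,\mu,\nu)=(L_\rhd-R_\lhd,-R_\lhd,\ad)$. By \cite[Proposition 3.11]{LBG}, the $I_0$-algebras are thus the pp-post-Lie algebras. For $I=I_0$ and $\dim A<\infty$, Theorem~\ref{thm:equiv} is the equivalence of \cite[Theorem 4.10]{LBG}. The $I_1$-algebras are the pp-post-Lie algebras with $\lhd$ antisymmetric, which are called special in \cite{XBH}.
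\end{ex}

\section{The classification of complete invariance conditions}\label{s:class}

We state the classification and prove it by solving the equations of $I$ on post-Lie structures on $E_8$. The zero product controls the sign modules. Products from triangular Rota-Baxter operators control the other constituents.

\subsection{Complete invariance conditions}

\begin{defi}
An invariance condition $I$ is {\bf complete} if every post-Lie algebra $A$ is the first summand of an $I$-Manin triple on $A\oplus A^*$. By Theorem~\ref{thm:equiv}, this means that every post-Lie algebra underlies an $I$-bialgebra.
\end{defi}

\begin{thm}\label{thm:class}
For an invariance condition $I$ on $\eps$-symmetric forms, the following statements are equivalent.
\begin{enumerate}
\item $I$ is complete.
\item Every finite-dimensional post-Lie algebra is a subalgebra $A=A^\perp$ of a finite-dimensional post-Lie algebra with a nondegenerate $\eps$-symmetric $I$-invariant form.
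\item Either $\eps=1$ and $I$ is contained in $I_1$ or $I_2$, or $\eps=-1$ and $I$ is contained in $I_3$ or $I_4$.
\end{enumerate}
\end{thm}

The proof is given in Section~\ref{ss:proof}.

\subsection{Post-Lie structures on $E_8$ and their transposed representations}
Let $\fs=\fn_-\oplus\ft\oplus\fn_+$ be the split simple Lie algebra of type $E_8$ over $\F$, with root system $\cR$ and root vectors $e_\alpha$. A Rota-Baxter operator of weight one on $\fs$ is a linear map $P$ with
\[
[Px,Py]=P([Px,y]+[x,Py]+[x,y]).
\]
It defines a post-Lie algebra $\fs_P$ with $x\circ y=[Px,y]$; see \cite{BGN}. We choose $P$ over $\F$, and then extend scalars to the algebraic closure in order to study a given transposed representation.

Besides the theorems of Weyl and Schur, we use these standard facts \cite{Bo}. Every $1$-cocycle of $\fs$ in a finite-dimensional module is a coboundary. Every nontrivial $\fs$-module of dimension $248=\dim\fs$ is isomorphic to the adjoint module. Every nonzero finite-dimensional $\fs$-module has a nonzero vector of weight zero. The Weyl group acts irreducibly on $\ft^*$.

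\begin{lem}\label{lem:normal}
Let $(\lambda,\mu,\nu)$ be a transposed representation of $\fs_P$. If $\nu=0$, then $\mu=0$. Otherwise there are $\psi\in\mathrm{GL}(\fs)$, $T\in\End(\fs)$ and a linear form $\chi$ vanishing on $\{\fs,\fs\}$ such that
\[
\psi\nu(x)\psi^{-1}=\ad(x),\quad\psi\lambda(x)\psi^{-1}=\Lambda(x):=\ad(Px)+\chi(x)\id,\quad\psi\mu(x)\psi^{-1}=T\ad(x).
\]
Moreover, with $\Sigma(x)=\Lambda(x)+(\id-T)\ad(x)$, we have
\begin{equation}\label{eq:inter}
T\Lambda(x)=\Sigma(x)T,\qquad(\id-T)\big(\Lambda(x)+\ad(x)\big)=\Sigma(x)(\id-T).
\end{equation}
\end{lem}

\begin{proof}
The first assertion follows from Eq.~\eqref{eq:t2}, since $\fs$ is perfect. If $\nu\ne0$, then $\nu$ is isomorphic to $\ad$, which gives $\psi$. By Eq.~\eqref{eq:t1}, $\lambda(x)-\nu(Px)$ commutes with $\nu(\fs)$, so it is a scalar $\chi(x)$. Taking traces shows that $\chi$ vanishes on $\{\fs,\fs\}$. Eq.~\eqref{eq:t2} says that $\mu$ is a $1$-cocycle for the action $x\cdot S=-S\nu(x)$ on $\End(\fs)$. It is a coboundary, which gives $T$. Eqs.~\eqref{eq:t1} and \eqref{eq:t3} now yield $T\Lambda(x)\ad(y)=\Sigma(x)T\ad(y)$. As $\fs$ is perfect, the first identity in Eq.~\eqref{eq:inter} follows. The second is a rearrangement of the first.
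\end{proof}

The next lemma belongs to the known theory of $\delta$-derivations \cite{Fi,BD}. We include a short proof.

\begin{lem}\label{lem:delta}
If $\psi\in\mathrm{GL}(\fs)$ satisfies $[\psi x,y]+[x,\psi y]=t\,\psi[x,y]$ for all $x,y$, then $t=2$.
\end{lem}

\begin{proof}
For $t=1$, the map $\psi$ is an inner derivation and is singular. Let $t\neq1,2$. The solutions form an $\fs$-submodule of $\End(\fs)$, so it suffices to show that a solution $\psi$ of weight zero vanishes. Such a solution preserves $\ft$, and $\psi e_\alpha=c_\alpha e_\alpha$. Taking $x\in\ft$ and $y=e_\alpha$ gives $\alpha\psi=(t-1)c_\alpha\alpha$ on $\ft$. Given $\alpha$, choose a root $\beta$ such that $\alpha+\beta$ is a root. Linearity gives $c_\alpha=c_\beta=c_{\alpha+\beta}$. Taking $x=e_\alpha$ and $y=e_\beta$ then gives $(t-2)c_\alpha=0$. So $\psi=0$.
\end{proof}

\begin{pro}\label{pro:lie}
To each transposed representation of $\fs_0$ one can assign a row of the table below, with the following property. If the representation satisfies Eq.~\eqref{eq:S}, or satisfies Eq.~\eqref{eq:W1} with $\eps=-1$, then the parameters obey the corresponding entry in that row.
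\[
\begin{array}{c|c|c}
(\ell,m,n)&\sS_{b,c}&\sW_{a,b,c}\text{ with }\eps=-1\\ \hline
(0,0,0)\text{ or }(0,0,1)&c=0&c=0\\
(1,0,0)&c=-2\eps b&c=-a-b\\
(0,1,1)&(2+\eps)c=2b&2c=b-a
\end{array}
\]
\end{pro}

\begin{proof}
If $\nu=0$, then $\mu=0$, and $\lambda$ is zero or isomorphic to $\ad$. If $\nu\neq0$, then $\chi=0$ and $\lambda=0$ in Lemma~\ref{lem:normal}, and Eq.~\eqref{eq:inter} reads $(\id-T)\ad(x)T=0$. So the image of $T$ is an ideal, and $T=0$ or $T=\id$. In all cases,
\[
(\lambda,\mu,\nu)=(\ell\pi,m\pi,n\pi),\qquad\pi(x)=\psi^{-1}\ad(x)\psi,
\]
for some $\psi\in\mathrm{GL}(\fs)$ and one of the four listed triples. By Lemma~\ref{lem:delta}, an identity $d(\pi(x)y-\pi(y)x)=d'[x,y]$ forces $d'=2d$. Therefore Eqs.~\eqref{eq:S} and \eqref{eq:W1} give respectively
\[
2\big(b(\ell-m)+cn\big)=-\eps c,\qquad a(\ell+m)+b(\ell-m)+cn=\eps c.
\]
Substituting the four triples gives the table.
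\end{proof}

Call $P\in\End(\fs)$ {\bf triangular} if $P\ft\subseteq\ft$ and $Pe_\alpha=p_\alpha e_\alpha$, where $p_\alpha=0$ for $\alpha>0$ and $p_\alpha=-1$ for $\alpha<0$. Checking on the three summands of $\fs$ shows that every such $P$ is a Rota-Baxter operator of weight one. These operators are familiar from the theory of classical $r$-matrices \cite{STS}. For $h\in\ft$, we have
\begin{equation}\label{eq:prod}
\begin{gathered}
h\circ e_\alpha+e_\alpha\circ h=(\alpha P-p_\alpha\alpha)(h)e_\alpha,\qquad\{h,e_\alpha\}=(\alpha P+(p_\alpha+1)\alpha)(h)e_\alpha,\\
\ft\circ\ft=0,\qquad e_\alpha\circ e_{-\alpha}+e_{-\alpha}\circ e_\alpha=[e_\alpha,e_{-\alpha}]\quad(\alpha>0).
\end{gathered}
\end{equation}
Here $\alpha P\in\ft^*$ denotes the composite of $P|_\ft$ and $\alpha$.

\begin{pro}\label{pro:tri}
Let $a_1,a_2,a_3,k\in\F$ with $k\ne a_1$. There is a triangular $P$ with the following property. If a transposed representation of $\fs_P$ satisfies
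\begin{equation}\label{eq:key}
(a_1\lambda+a_2\mu+a_3\nu)(x)x=k\,x\circ x,\quad\forall x\in\fs,
\end{equation}
then $\mu=\nu=0$ and $k=0$.
\end{pro}

\begin{proof}
Put $t_1=a_3$ and $t_2=a_2+a_3$. Let $s_i=t_i/(a_1-k)$ if $t_i\ne0$, and $s_i=1/2$ if $t_i=0$. Let $X\subset\ft^*$ be the finite set of all $d\alpha+d'\beta$ with $\alpha,\beta\in\cR$ and $d,d'\in\{0,\pm1,\pm a_1,\pm k,\pm t_1,\pm t_2\}$. Fix a basis $h_1,\dots,h_8$ of $\ft$, and choose a triangular $P$ such that
\begin{gather}
Ph_1=-s_1h_1,\qquad Ph_2=-s_2h_2,\label{eq:eig}\\
\omega P\notin X\quad\text{for all }0\ne\omega\in X.\label{eq:gen}
\end{gather}
For Eq.~\eqref{eq:gen}, it suffices to take $Ph_3$ outside the finitely many affine hyperplanes $\{h\mid\omega(h)=\omega'(h_3)\}$, where $\omega,\omega'\in X$ and $\omega\neq0$.

In Steps 1--3 we assume $\nu\ne0$ and derive a contradiction, with the notation of Lemma~\ref{lem:normal}.

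\smallskip
\noindent{\it Step 1: $T\ft\subseteq\ft$, and $Te_\alpha\in\{0,e_\alpha\}$ for every root $\alpha$.}
By Eq.~\eqref{eq:inter}, the operators $\Sigma(h)$, $h\in\ft$, act on
\[
Te_\alpha,\qquad(\id-T)e_\alpha,\qquad T\ft+(\id-T)\ft
\]
with the weights $\chi+\alpha P$, $\chi+\alpha P+\alpha$ and $\chi$ respectively. By Eq.~\eqref{eq:gen}, all these weights are distinct as $\alpha$ varies, so the corresponding subspaces form a direct sum. For each $\alpha$, at least one of the first two vectors is nonzero. The third space contains $\ft$. Comparing dimensions, exactly one of the two vectors is nonzero and the third space equals $\ft$. This proves the claim.

Consequently $T'=a_2T+a_3\id$ preserves $\ft$, and $T'e_\alpha=t_\alpha e_\alpha$ with $t_\alpha\in\{t_1,t_2\}$. Eq.~\eqref{eq:key} becomes
\begin{equation}\label{eq:E}
a_1\big([Px,\psi x]+\chi(x)\psi x\big)+T'[x,\psi x]=k\,\psi(x\circ x).
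\end{equation}

\noindent{\it Step 2: $\psi\ft=\ft$ and $a_1\chi=0$.}
Define linear forms on $\ft$ by $\omega_0=a_1\chi$ and $\omega_\beta=a_1(\beta P+\chi)+t_\beta\beta$ for $\beta\in\cR$. For $x=h\in\ft$, the component of weight $\beta$ in Eq.~\eqref{eq:E} is $\omega_\beta(h)(\psi h)_\beta=0$, also for $\beta=0$. Both factors are linear in $h$. So $\psi\ft$ lies in the sum of those weight spaces for which $\omega_\beta=0$.

If $a_1\ne0$, then the $\omega_\beta$ are distinct by Eq.~\eqref{eq:gen}, and at most one vanishes. Since $\dim\psi\ft=8$, that one is $\omega_0$. Thus $\psi\ft=\ft$ and $\chi|_\ft=0$. Also $e_\alpha\in\{\fs,\fs\}$ by Eqs.~\eqref{eq:prod} and \eqref{eq:gen}, so $\chi=0$.

If $a_1=0$, then $k\ne0$. The elements $x\circ x$ span $\fs$, again by Eqs.~\eqref{eq:prod} and \eqref{eq:gen}. So $T'$ is surjective by Eq.~\eqref{eq:E}. Hence $\omega_\beta=t_\beta\beta\ne0$ for all roots $\beta$, and $\psi\ft=\ft$.

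\smallskip
\noindent{\it Step 3: the contradiction.}
Let $\psi_{\beta\alpha}$ be the coefficient of $e_\beta$ in $\psi e_\alpha$. Polarize Eq.~\eqref{eq:E} at $h\in\ft$ and $e_\alpha$. The coefficients of $e_\beta$ for $\beta\ne\alpha$, and of $e_\alpha$, give the following equalities in $\ft^*$:
\begin{align}
\psi_{\beta\alpha}\big((a_1\beta-k\alpha)P+t_\beta\beta+kp_\alpha\alpha\big)&=0,\label{eq:off}\\
\psi_{\alpha\alpha}\big((a_1-k)\alpha P+(t_\alpha+kp_\alpha)\alpha\big)&=(a_1p_\alpha+t_\alpha)\,\alpha\psi.\label{eq:diag}
\end{align}
Let $\alpha>0$, so that $p_\alpha=0$, and choose $i$ with $t_\alpha=t_i$. We claim that $\alpha(\psi h_i)=0$. If $t_i\ne0$, this follows by evaluating Eq.~\eqref{eq:diag} at $h_i$ and using Eq.~\eqref{eq:eig}.

If $t_i=0$, then Eqs.~\eqref{eq:diag} and \eqref{eq:gen} give $\psi_{\alpha\alpha}=0$. Since $\psi e_\alpha\notin\psi\ft=\ft$, some root $\beta\ne\alpha$ has $\psi_{\beta\alpha}\ne0$. Eqs.~\eqref{eq:off} and \eqref{eq:gen} give $a_1\beta=k\alpha$ and $t_\beta=0$. As $k\ne a_1$, this forces $\beta=-\alpha$ and $k=-a_1\ne0$. Eq.~\eqref{eq:diag} for the root $-\alpha$ now reads
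\[
\alpha\psi=-\psi_{-\alpha,-\alpha}\,(2\alpha P+\alpha).
\]
The right-hand side vanishes at $h_i$ because $s_i=1/2$. The claim follows.

So every root vanishes at $y_1=\psi h_1$ or at $y_2=\psi h_2$. Let $Z\ne0$ be the span of the roots not vanishing at $y_1$. If $\alpha$ is such a root and $\beta$ is any root, then the reflection of $\alpha$ in $\beta$ lies in $Z$. Indeed, either $\beta\in Z$, or the reflected root has the same value at $y_1$ as $\alpha$. Hence $Z$ is stable under the Weyl group, and $Z=\ft^*$. But $Z$ annihilates $y_2\neq0$. This contradiction shows that $\nu=0$, and then $\mu=0$.

\smallskip
\noindent{\it Step 4: $k=0$.}
We have $a_1\neq0$, since otherwise $k\neq0$ and $x\circ x=0$ for all $x$. Thus $\lambda(x)x=\kappa\,x\circ x$ with $\kappa=k/a_1\ne1$. The subalgebra $\ft$ is abelian in $\fg(\fs_P)$, so $\fs$ is the direct sum of the generalized weight spaces $V^\omega$ of $\lambda(\ft)$. Since $\lambda(h)h=0$, the component of $h$ in $V^\omega$ vanishes whenever $\omega(h)\ne0$. For $\omega\ne0$ such elements $h$ span $\ft$, so $\ft\subseteq V^0$.

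Fix $\alpha>0$, and put $e=e_\alpha$, $f=e_{-\alpha}$, $u=\alpha P$ and $v=\alpha P+\alpha$. The forms $u$ and $v$ are nonzero by Eq.~\eqref{eq:gen}. By Eq.~\eqref{eq:prod}, $\lambda(e)$ shifts weights by $v$ and $\lambda(f)$ shifts them by $-u$. Polarization gives, for all $h\in\ft$,
\[
(\lambda(h)-\kappa u(h))e=-\lambda(e)h\in V^v,\qquad(\lambda(h)+\kappa v(h))f=-\lambda(f)h\in V^{-u}.
\]
Hence $e\in V^{\kappa u}+V^v$ and $f\in V^{-\kappa v}+V^{-u}$. It follows that
\[
\kappa[e,f]=\lambda(e)f+\lambda(f)e\in V^{(1-\kappa)v}+V^{\alpha}+V^{(\kappa-1)u}.
\]
The three weights are nonzero, whereas $0\neq[e,f]\in\ft\subseteq V^0$. So $\kappa=0$.
\end{proof}

\subsection{Proof of the classification}\label{ss:proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
The implication (a)$\Rightarrow$(b) is clear.

(c)$\Rightarrow$(a). Every post-Lie algebra has the transposed representations $(L_\circ,0,\ad)$ and $(\ad_{\fg(A)},0,0)$. By Example~\ref{ex:four}, the first satisfies the equations of $I_1$ and $I_3$, and the second those of $I_2$. By Proposition~\ref{pro:eqs}(b), they define $I$-algebras, which are $I$-bialgebras with the zero coproducts. So $I_1,I_2,I_3$ are complete. Completeness passes to opposite conditions, which covers $I_4$, and to submodules.

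(b)$\Rightarrow$(c). By Proposition~\ref{pro:eqs}(a), each test algebra has a transposed representation satisfying all the equations of $I$. Statement (b) also holds for $I^{\op}$. By Eq.~\eqref{eq:op}, every restriction that we obtain on $c$ therefore applies to $2b-c$ as well.

\smallskip
\noindent{\it The sign modules.}
Let $\sS_{b,c}\subseteq I$. Proposition~\ref{pro:lie} shows that $b\ne0$, so take $b=1$. Then both $c$ and $2-c$ lie in $\{0,-2\eps,2/(2+\eps)\}$. For $\eps=1$ this is impossible. For $\eps=-1$ it gives $c\in\{0,2\}$.

\smallskip
\noindent{\it The trivial module.}
For $\eps=-1$, Eq.~\eqref{eq:T} is Eq.~\eqref{eq:key} with $a_1=1$ and $k=-1$. So $\sT\not\subseteq I$ by Proposition~\ref{pro:tri}.

\smallskip
\noindent{\it The $2$-dimensional modules.}
Let $\sW_{a,b,c}\subseteq I$. Eq.~\eqref{eq:W2} is Eq.~\eqref{eq:key} with $a_1=3b-a$ and $k=2\eps a$. By Proposition~\ref{pro:tri}, there are two possibilities.
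\begin{enumerate}
\item[(i)] $2\eps a=3b-a$. This means $a=b$ for $\eps=1$, and $a=-3b$ for $\eps=-1$.
\item[(ii)] $a=0$ and $b\ne0$, say $b=1$, and $\mu=\nu=0$ on the test algebra $\fs_P$ of Proposition~\ref{pro:tri}.
\end{enumerate}
Let $\eps=-1$. In case (i), Proposition~\ref{pro:lie} gives $c\in\{0,2b\}$. In case (ii), it gives $c,2-c\in\{0,-1,1/2\}$, which is impossible. So the module is $\sW_{-3,1,0}$ or $\sW_{-3,1,2}$.

Let $\eps=1$ and consider case (ii). Eqs.~\eqref{eq:W1}--\eqref{eq:W2} give $\lambda(x)y=[x,y]_{1,c}$ on $\fs_P$. For $x,y\in\fn_+$ we have $x\circ y=0$, so $\lambda(x)y=c[x,y]$ and $\{x,y\}=[x,y]$. Since $\lambda$ is a representation and $[[\fn_+,\fn_+],\fn_+]\ne0$, we get $c^2=c$. Thus $c,2-c\in\{0,1\}$, and the module is $\sW_{0,1,1}$. Moreover $H(x)x=\lambda(x)x=0$ on $\fs_P$, so Eq.~\eqref{eq:T} fails there. Hence $\sT\not\subseteq I$ in this case.

\smallskip
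\noindent{\it Sums of irreducible modules.}
Recall that a vector space is not the union of two proper subspaces. Let $\eps=1$. Then $I$ contains no sign module. The subspace of vectors $(a,b,c)$ with $\sW_{a,b,c}\subseteq I$ either lies in the plane $a=b$ or equals $\F(0,1,1)$. By Lemma~\ref{lem:dec}, $I\subseteq I_1$ in the first case and $I=I_2$ in the second.

Let $\eps=-1$. Then $I$ is the sum of at most one of $\sS_{1,0},\sS_{1,2}$ and at most one of $\sW_{-3,1,0},\sW_{-3,1,2}$. In the table of Proposition~\ref{pro:lie}, $\sS_{1,0}$ is possible only in the first row, and $\sW_{-3,1,2}$ is impossible there. This excludes $\sS_{1,0}\oplus\sW_{-3,1,2}$, and hence also its opposite $\sS_{1,2}\oplus\sW_{-3,1,0}$. Therefore $I\subseteq I_3$ or $I\subseteq I_4$.
\end{proof}

\subsection{Optimality and bialgebras on the post-Lie operations}
The dimension of $N$ counts the independent operations of an $I$-bialgebra. The post-Lie operations span a space of dimension $3$.

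\begin{cor}\label{cor:opt}
Let $I$ be a complete invariance condition on $\eps$-symmetric forms.
\begin{enumerate}
\item We have $\dim N\ge4$, with equality if and only if $\eps=1$ and $I=I_1$. In particular, the operations of an $I$-algebra are never all linear combinations of the post-Lie operations.
\item Let $\eps=1$. Then $I$ reduces, on setting $[-,-]=0$, to the Hessian condition in the second line of \eqref{eq:I0} if and only if $I=I_0$ or $I=\sW_{1,1,c}$ for some $c\in\F$. All of these are contained in $I_0$.
\item Let $\eps=-1$. Then $I$ does not reduce, on setting $[-,-]=0$, to the condition $\B(u\circ v,w)=-\B(v,u\circ w-w\circ u)$ of the theory of pre-Lie bialgebras \cite{Bai}.
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) follows from Theorem~\ref{thm:class}, since $I_1,I_2,I_3,I_4$ have dimensions $5,2,3,3$. Setting the bracket to zero fixes $\sT$ and replaces $c$ by $0$ in the other irreducible modules. The Hessian condition is $\sW_{1,1,0}$, so (b) follows from Lemma~\ref{lem:dec}. The condition in (c) implies $\B(u\circ u,u)=0$, so it contains $\sT$. But $I_3$ and $I_4$ have no trivial constituent.
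\end{proof}

Finally, the restriction to $\eps$-symmetric forms cannot be removed from Corollary~\ref{cor:opt}(a). For $t\in\F\setminus\{0,1,-1\}$, put $\B_t(x+\xi,y+\eta)=\langle x,\eta\rangle+t\langle y,\xi\rangle$. The equations below are those of \cite[Definition 4.7]{LBG} with $\lhd=0$ and $\delta_\lhd=0$. The point is that they are singled out by an invariance condition on $\B_t$.

\begin{pro}\label{pro:honest}
Let $A$ and $A^*$ be finite-dimensional post-Lie algebras, and let $\delta,\Delta:A\to A\otimes A$ be dual to the product and the bracket of $A^*$. The following statements are equivalent.
\begin{enumerate}
\item The two structures extend to a post-Lie structure on $A\oplus A^*$ such that $\B_t(u\circ v,w)=-\B_t(v,u\circ w)$ and the symmetric part of $\B_t$ is invariant under the bracket.
\item $(A,[-,-],\Delta)$ is a Lie bialgebra, and for all $x,y\in A$,
\begin{align*}
\Delta(x\circ y)&=\big(L_\circ(x)\otimes\id+\id\otimes L_\circ(x)\big)\Delta(y),\\
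\delta([x,y])&=\big(\id\otimes\ad(x)\big)\delta(y)-\big(\id\otimes\ad(y)\big)\delta(x),\\
\delta(x\circ y)&=\big(L_*(x)\otimes\id+\id\otimes L_\circ(x)\big)\delta(y)+\big(\id\otimes R_\circ(y)\big)(\delta+\Delta)(x).
\end{align*}
\end{enumerate}
In particular, every finite-dimensional post-Lie algebra occurs, with $\delta=\Delta=0$.
\end{pro}

\begin{proof}
The symmetric and antisymmetric parts of $\B_t$ are nonzero multiples of $\B_1$ and $\B_{-1}$. So an operator is skew for $\B_t$ exactly when it is skew for $\B_1$ and preserves $A$ and $A^*$. Hence the invariance in (a) says that the bracket is that of the Drinfeld double, that $x\circ\xi=L_\circ^*(x)\xi$, and that $\xi\circ x=-(\xi\otimes\id)\delta(x)$. It remains to examine the post-Lie axioms for these operations.

The Jacobi identity holds exactly when $(A,[-,-],\Delta)$ is a Lie bialgebra. The operator $L_\circ(u)$ is a derivation exactly when it annihilates the $3$-form $\B_1([v,w],w')$, that is, when its restrictions to $A$ and $A^*$ are derivations. For $u\in A$ this is the first displayed equation, and for $u\in A^*$ it is the second.

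By skewness, the identity $L_\circ(\{u,v\})=[L_\circ(u),L_\circ(v)]$ need only be checked on one of $A$ and $A^*$. So it holds when $u$ and $v$ lie in the same summand. For mixed arguments, we have $\{x,\xi\}=-\xi L_*(x)+(\xi\otimes\id)(\delta+\Delta)(x)$, and applying both sides of the identity to $y\in A$ gives the third equation.
\end{proof}

\end{document}
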